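\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\cO}{\mathcal O}
\newcommand{\bw}{{\bf w}}

\title[Projectively Simple Curves]{Projectively Simple Curves: Elliptic Orders, Matrix Words, and Finite Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, without any chain condition, the structure of the
projectively simple graded algebras of at most quadratic growth that
are generated in degree one over an algebraically closed field. Such
an algebra is finite over its centre, or is a noetherian order over an
elliptic curve, or is the algebra of a recurrent infinite word whose
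letters are tuples of matrices. In the last case every finitely
presented algebra mapping onto it contains a free subalgebra. It
follows that these algebras are noetherian if and only if they are
finitely presented. We also answer a question of Reichstein, Rogalski,
and Zhang. A projectively simple algebra of Gelfand--Kirillov dimension
two always has a finitely generated module of dimension one, and this
can fail in dimensions arbitrarily close to two.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let
$T=K\langle x_1,\ldots,x_g\rangle$ be the free algebra, with each $x_i$
of degree one. In this paper a \emph{graded algebra} is a quotient
$A=T/I$ by a homogeneous ideal. We put
\[
\gamma_A(n)=\sum_{i<n}\dim A_i,
\]
and say that $A$ has \emph{at most quadratic growth} if
$\gamma_A(n)=O(n^2)$. The algebra $A$ is \emph{projectively simple} if
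it is infinite-dimensional and each nonzero graded ideal has finite
codimension. Such an algebra is prime, and every infinite-dimensional
graded algebra has a projectively simple quotient
\cite[Lemmas 1.2 and 1.4]{RRZ}. Those of quadratic growth are thus the
minimal noncommutative projective curves.

There are two familiar sources of examples. The first is geometric. The
twisted homogeneous coordinate ring of an elliptic curve, with respect
to a translation of infinite order, is projectively simple and
noetherian, and Artin and Stafford \cite{AS95,AS00} described all
semiprime noetherian graded algebras of quadratic growth in terms of
curves. The second is symbolic. The monomial algebra of a uniformly
recurrent, aperiodic word of linear complexity is projectively simple
and far from noetherian. Its point modules were described by Bell and
Greenfeld \cite{BG}, and Bell \cite{Be26} counted the components of
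their truncations.

Bell concludes \cite{Be26} by asking how much of the rigidity of
noetherian curves survives without the noetherian hypothesis. For
projectively simple algebras, the problem of what occurs beyond the
strongly noetherian case is raised in \cite{RRZ} and again in
\cite[\S1]{BG}, where the monomial case is studied. We show that in
quadratic growth the two sources above account for everything, once
the letters of a word are allowed to be matrices.

A \emph{matrix word} is a sequence $\bw=w_0w_1w_2\cdots$ in which $w_i$
is a $g$-tuple of $r_i\times r_{i+1}$ matrices over $K$, for some
positive integers $r_i$. It defines a graded right $T$-module
\[
M_\bw=K^{r_0}\oplus K^{r_1}\oplus\cdots,
\]
where $x_j$ acts on the degree-$i$ part by the $j$-th matrix of $w_i$.
We set $A_\bw=T/\operatorname{Ann}M_\bw$. We call $\bw$
\emph{recurrent} if each of its finite subwords occurs infinitely
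often, and we say that it has \emph{bounded mean size} if
$\sum_{i<n}r_i=O(n)$.

For example, suppose that all $r_i$ equal $1$ and that each $w_i$ is a
standard basis vector of $K^g$. Then $\bw$ is an ordinary word,
$M_\bw$ is a point module, and $A_\bw$ is the usual monomial algebra.
The constant word whose letter is the $4$-tuple of $2\times2$ matrix
units gives $K+M_2(K)t+M_2(K)t^2+\cdots$, which has no point modules.

Our main result is the following trichotomy.

\begin{theorem}\label{thm:main}
Let $A$ be a projectively simple graded algebra of at most quadratic
growth. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] The sequence $\dim A_n$ is bounded, and $A$ is noetherian
and finite over its centre.
\item[(b)] $A$ is noetherian, and its graded quotient ring is a matrix
ring over $K(E)[t^{\pm1};\sigma]$, where $E$ is an elliptic curve and
$\sigma$ is translation by a point of infinite order.
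\item[(c)] $A=A_\bw$ for a recurrent matrix word $\bw$ of bounded mean
size, and every finitely presented algebra, graded or not, that maps
onto $A$ contains a free subalgebra on two generators.
\end{enumerate}
\end{theorem}

No modules are assumed to exist, so the theorem applies to algebras
that were built with no word in sight. For instance, any projectively
simple quotient of the Jacobson radical algebra of Smoktunowicz and
Young \cite{SY} is of type (c), because its homogeneous elements of
positive degree are nilpotent.

The theorem also shows that several finiteness conditions, which are
very different in general, coincide for these curves.

\begin{cor}\label{cor:main}
For a projectively simple graded algebra $A$ of at most quadratic
growth, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is finitely presented;
\item[(ii)] $A$ is a quotient of a finitely presented algebra with no
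free subalgebra on two generators;
\item[(iii)] $A$ is right Goldie;
\item[(iv)] $A$ is left and right noetherian.
\end{enumerate}
Moreover, every infinite-dimensional finitely presented graded algebra
of at most quadratic growth maps onto a noetherian algebra of type
{\rm(a)} or {\rm(b)}.
\end{cor}

Our second result concerns the existence of points. Reichstein,
Rogalski, and Zhang \cite[\S2]{RRZ} ask whether a projectively simple
algebra can fail to have a finitely generated module of
Gelfand--Kirillov (GK) dimension one. The answer is yes, and the
threshold is exactly two.

\begin{theorem}\label{thm:points}
\begin{enumerate}
\item[(i)] Every infinite-dimensional graded algebra of GK dimension at
most two has a cyclic graded module of GK dimension one. If the growth
is at most quadratic, the module can be chosen of linear growth.
\item[(ii)] For every $\epsilon>0$ there is a projectively simple
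graded algebra of GK dimension less than $2+\epsilon$ that has no
finitely generated module of GK dimension one.
\end{enumerate}
\end{theorem}

The same construction shows that the sizes $r_i$ in
Theorem~\ref{thm:main}(c) cannot always be kept bounded, and that the
trichotomy fails as soon as the growth exceeds quadratic
(Theorem~\ref{thm:sharp}).

The proof of Theorem~\ref{thm:main} rests on a module $M$ whose Hilbert
function has the least possible mean. Minimality forces most long
stretches of $M$ to be irreducible. If these stretches rarely repeat,
then each nonzero right ideal of $A$ grows at a definite quadratic rate,
and $A$ is Goldie. If they repeat, we obtain a recurrent word, which can
be cut and reassembled without violating any given finite set of
relations. This last step is a linear version of the classical fact
that a subshift of finite type containing an infinite minimal subshift
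has positive entropy.

In \S\ref{sec:background} we collect the algebraic background. In
\S\ref{sec:modules} we construct modules of small growth and prove
Theorem~\ref{thm:points}(i). Section~\ref{sec:words} treats algebras
that are not Goldie, and \S\ref{sec:goldie} treats the Goldie case and
completes the proof of Theorem~\ref{thm:main}. The examples are in
\S\ref{sec:sharp}, and \S\ref{sec:questions} contains some questions.

\section{Algebraic background}\label{sec:background}

Graded modules are right modules $M=\bigoplus_{i\ge0}M_i$ with
finite-dimensional components. We call $M$ \emph{torsion-free} if
$\xi A_n\ne0$ for all nonzero homogeneous $\xi\in M$ and all $n$. We use
the following published results, in which all algebras are finitely
generated.

\begin{enumerate}
\item[(R1)] No algebra has GK dimension strictly between one and two
(Bergman; see \cite[Chapter 2]{KL}). A prime algebra of GK dimension one
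is noetherian and finite over its centre \cite{SW}.
\item[(R2)] A semiprime algebra of subexponential growth with the
ascending chain condition on left annihilators is left Goldie
\cite{IS}. In particular, a prime right Goldie algebra of finite GK
dimension is Goldie on both sides.
\item[(R3)] In a prime Goldie graded algebra, every essential graded
one-sided ideal contains a regular homogeneous element. Inverting these
elements gives the graded quotient ring, which is a matrix ring over a
graded division ring \cite{GS}.
\item[(R4)] A connected $\mathbb N$-graded domain of GK dimension two,
with generators of any degrees, has graded quotient ring
$K(E)[t^{\pm1};\sigma]$, where $E$ is a smooth projective curve and
$\sigma$ is an automorphism of $E$ \cite[Theorem 0.1]{AS95}.
\end{enumerate}

We need three elementary lemmas. The first is a compactness principle.

\begin{lemma}\label{lem:compact}
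Let $A$ be a graded algebra and let $h:\mathbb N\to\mathbb N$. Suppose
that for each $N$ there are a field $F\supseteq K$ and a graded right
ideal $J$ of $A_F=A\otimes F$ such that $\dim_F(A_F/J)_i=h(i)$ for
$i\le N$. Then $A$ has a cyclic graded module with Hilbert function $h$.
\end{lemma}

\begin{proof}
The sequences of subspaces $J_i\subseteq A_i$, $i\le N$, with $J_i$ of
codimension $h(i)$ and $J_iA_1\subseteq J_{i+1}$, form a closed
subscheme $X_N$ of a product of Grassmannians. It has an $F$-point, and
hence a $K$-point. For $N'\ge N$ the images of the $X_{N'}$ in $X_N$ are
nonempty, closed, and decreasing, so they stabilize. The stable images
map onto one another, and so $\varprojlim X_N(K)\ne\emptyset$.
\end{proof}

A space $U$ of linear maps $V\to V'$ is \emph{transitive} if $\xi U=V'$
for every nonzero $\xi\in V$.

\begin{lemma}\label{lem:invertible}
If $U$ is transitive and $\dim V=\dim V'$, then $U$ contains an
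isomorphism.
\end{lemma}

\begin{proof}
Let $u\in U$ have maximal rank. If $\xi u=0$ with $\xi\neq0$, choose
$v\in U$ with $\xi v\notin Vu$. Then $u+\alpha v$ has larger rank than
$u$ for general $\alpha\in K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
Let $A$ be a graded algebra of at most quadratic growth that is not
right Goldie. For every $\epsilon>0$ there is a nonzero homogeneous
$c\in A$ such that $\sum_{j<n}\dim cA_j<\epsilon n^2$ for infinitely many
$n$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\epsilon$, and let
$\gamma_A(n)\le Cn^2$. Take any nonzero $c\in A$, with top homogeneous
component $\bar c$. Passing to top components shows that the kernel of
left multiplication by $c$ on $A_{<n}$ has dimension at most that of the
kernel of $\bar c$. Thus $\dim cA_{<n}\ge\epsilon n^2$ for all large $n$.
It follows that a direct sum of nonzero right ideals has at most
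$C/\epsilon$ terms.

Now let $J_0\subsetneq\cdots\subsetneq J_k$ be right annihilators.
Choose $a_i\in J_i$ and $s_i\in A$ with $s_iJ_{i-1}=0$ and
$s_ia_i\ne0$. The image of $a_iA_{<n}$ in $J_i/J_{i-1}$ has dimension at
least $\dim s_ia_iA_{<n}$, so again $k\le C/\epsilon$. Hence $A$ is right
Goldie.
\end{proof}

\section{Modules of small growth}\label{sec:modules}

We first produce a substitute for a hyperplane section. The use of
products of independent generic linear forms is borrowed from Bell and
Smoktunowicz \cite[\S3]{BS}.

\begin{prop}\label{prop:section}
Every infinite-dimensional graded algebra $A$ has an
infinite-dimensional cyclic graded module $M$ such that either
$\dim M_j$ is bounded, or
\[
\sum_{j<n}\dim M_j\le \gamma_A(2n)/n\qquad\text{for all }n\ge1.
\]
\end{prop}

\begin{proof}
Let $F=K(t_{ij})$ be a field of rational functions in infinitely many
variables. Put $g_i=\sum_jt_{ij}x_j\in A_F$ and $P_k=g_1\cdots g_k$. The
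coefficients of $P_k$ span $A_k$, so $P_k\ne0$. Let $h_k$ be the Hilbert
function of the cyclic module $P_kA_F/P_{k+1}A_F$, with its generator
placed in degree zero. Then
\[
\sum_{k+j=n}h_k(j)=\dim A_n.
\]
Left multiplication by $g_1$ maps
$g_2\cdots g_{k+1}A_F/g_2\cdots g_{k+2}A_F$ onto
$P_{k+1}A_F/P_{k+2}A_F$. Renaming the variables does not change
dimensions, so $h_{k+1}(j)\le h_k(j)$.

Let $h(j)=\lim_kh_k(j)$. Then
$n\sum_{j<n}h(j)\le\sum_{k,j<n}h_k(j)\le\gamma_A(2n)$. If $h$ never
vanishes, Lemma~\ref{lem:compact} gives the required module.

Otherwise there is a $k$ with $h_k(j)=0$ for all large $j$. For these
$j$,
\[
\dim P_k(A_F)_j=\dim P_{k+1}(A_F)_{j-1}
\le\dim g_2\cdots g_{k+1}(A_F)_{j-1}=\dim P_k(A_F)_{j-1}.
\]
Thus $P_kA_F$ has bounded Hilbert function. It is infinite-dimensional
because it contains every $P_{k+j}$, and we again apply
Lemma~\ref{lem:compact}.
\end{proof}

This proves Theorem~\ref{thm:points}(i).

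For the rest of the section, $A$ is infinite-dimensional and has at most
quadratic growth. Let $\lambda(n)$ be the least value of
$\sum_{i<n}\dim L_i$ over all graded modules $L$ with $L_0A_n\ne0$. If
$L_0A_{m+n}\ne0$, then $L_0A_m\neq 0$ and $L_mA_n\ne0$. Hence
$\lambda(m+n)\ge\lambda(m)+\lambda(n)$, and so
\[
\omega:=\lim_{n\to\infty}\lambda(n)/n=\sup_n\lambda(n)/n.
\]
By Proposition~\ref{prop:section}, $\omega$ is finite.

\begin{lemma}\label{lem:optimal}
There is a nonzero torsion-free graded module $M$, generated by one
element of degree zero, such that $\sum_{i<n}\dim M_i\le\omega n$ for
all $n$.
\end{lemma}

\begin{proof}
Fix $N$. We claim that some module $L$ with $L_0A_N\ne0$ satisfies
$\sum_{i<n}\dim L_i\le\omega n$ for all $n\le N$. Suppose not. Since
these sums are integers, there is then an $\epsilon>0$ such that every
$L$ with $L_0A_N\ne0$ has $\sum_{i<n}\dim L_i\ge(\omega+\epsilon)n$ for
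some $1\le n\le N$. Applying this to successive truncations of a module
gives $\lambda(k)\ge(\omega+\epsilon)(k-N)$ for all $k$, contrary to the
definition of $\omega$.

We may take the module in the claim to be cyclic, and there are only
finitely many possibilities for its Hilbert function in degrees below
$N$. K\"onig's lemma and Lemma~\ref{lem:compact} now give an
infinite-dimensional cyclic module satisfying all the inequalities.
Factor out the sum of its finite-dimensional graded submodules.
\end{proof}

We fix such a module $M$. For $s<t$ let $M[s,t]$ be the truncated module
$M_s\oplus\cdots\oplus M_t$, shifted to begin in degree zero. We call
$M[s,t]$ a \emph{window}, and we say it is \emph{transitive} if
$A_{t-s}$ acts as a transitive space of maps $M_s\to M_t$.

Since $M$ is generated in degree zero, a transitive window stays
transitive when it is extended to the right. Since $M$ is also
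torsion-free, for $s\le s+j\le t$ we have
\begin{equation}\label{eq:ends}
M_{s+j}\cong(M_s\otimes A_j)\big/\{y:\ yA_{t-s-j}\text{ has zero image in }M_t\}.
\end{equation}
Thus a window is determined up to isomorphism by the bilinear map
$M_s\times A_{t-s}\to M_t$.

Let $\mu(S)$ be the limit of $|S\cap[0,n)|/n$ along a fixed nonprincipal
ultrafilter. This is a finitely additive, translation-invariant
probability measure on all subsets of $\mathbb N$. We call $S$
\emph{large} if $\mu(S)>0$. If $S$ is large, then $S\cap(S-p)$ is large
for arbitrarily large $p$, because infinitely many translates of $S$
cannot be pairwise almost disjoint.

\begin{lemma}\label{lem:transitive}
There are integers $r,D\ge1$ and a large set $S_0$ such that, for every
$t\in S_0$,
\[
\dim M_t=r,\qquad M[t,t+D]\text{ is transitive},\qquad
\sum_{i<n}\dim M_{t+i}\le4\omega n\ \text{ for all }n.
\]
\end{lemma}

\begin{proof}
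Choose $D$ with $\lambda(D)>(\omega-\frac13)D$. For every $t$ we have
$\sum_{i<D}\dim M_{t+i}\ge\lambda(D)$. Suppose that $M[t,t+D]$ is not
transitive, and choose $0\ne\xi\in M_t$ with $\xi A_D\ne M_{t+D}$. Then
$\xi A_i$ is a proper subspace of $M_{t+i}$ for every $i\le D$, while
$\xi A_D\ne0$. So in this case the sum is at least $\lambda(D)+D$. If
this happens for $b(n)$ values of $t<n$, then
\[
n\lambda(D)+b(n)D\le\sum_{t<n}\sum_{i<D}\dim M_{t+i}\le D\omega\cdot(n+D).
\]
Hence these $t$ have upper density at most $1/3$.

If the third condition fails at $t$ for some $n$, then
$4\omega n<\omega\cdot(t+n)$, so $n<t/3$. Starting from the left, we can
cover all such $t<N$ by disjoint intervals $[t,t+n)$ on which $\dim M_i$
has mean greater than $4\omega$. These intervals lie in $[0,4N/3)$, so
their total length is at most $N/3+1$.

The remaining $t$ form a large set, on which $\dim M_t\le4\omega$. Some
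value of $\dim M_t$ is therefore taken on a large subset.
\end{proof}

\section{Recurrence in the absence of the Goldie condition}\label{sec:words}

In this section $A=T/I$ is projectively simple, has at most quadratic
growth, and is not right Goldie. We keep $M$, $r$, $D$, and $S_0$ from
\S\ref{sec:modules}. The windows of $M$ range over algebraic varieties,
so there is no formal reason for any of them to occur twice. The next
proposition, which is the main step of the paper, shows that they do.

\begin{prop}\label{prop:repeat}
Let $S\subseteq S_0$ be large and let $\ell\ge D$. Then $S$ has a large
subset $S'$ such that the windows $M[t,t+\ell]$ with $t\in S'$ are all
isomorphic.
\end{prop}

\begin{proof}
Put $\delta=\mu(S)$. By Lemma~\ref{lem:small} there is a nonzero
$c\in A_m$, for some $m$, such that
\begin{equation}\label{eq:small}
\sum_{j<n}\dim cA_j<\frac{\delta^2n^2}{18\ell^2}
\end{equation}
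for infinitely many $n$. Projective simplicity gives
$A_e\subseteq AcA$ for some $e$. Since $M_sA_e\ne0$ for all $s$, the set
\[
Z=\{t\ge m:\ M_{t-m}c\ne0\}
\]
meets every interval $[s,s+e]$. Fix $n\ge6e/\delta$ satisfying
\eqref{eq:small}, and put $h=\lceil\delta n/(3\ell)\rceil$.

The function $f(t)=|S\cap[t,t+n)|$ has mean $\delta n$ and is at most
$n$. So $f(t)\ge\delta n/2$ on a large set. As $|f(t+1)-f(t)|\le1$, we
have $f(t)\ge\delta n/3$ on a large subset of $Z$. For each such $t$ we
can select integers
\[
0\le j_1<\cdots<j_h<n,\qquad j_{i+1}-j_i\ge\ell,\qquad t+j_i\in S.
\]
There are finitely many possible selections, so a single one works for
all $t$ in a large set $Z'\subseteq Z$. Say that $t,t'\in Z'$
\emph{agree at $i$} if
\[
M[t+j_i,t+j_i+\ell]\cong M[t'+j_i,t'+j_i+\ell].
\]

We claim that among any $h$ elements $t_1,\ldots,t_h$ of $Z'$, two agree
at some $i$. Suppose not. Choose $\xi_p\in M_{t_p-m}$ with
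$\xi_pc\ne0$, and put
\[
V_j=(\xi_1c,\ldots,\xi_hc)A_j\ \subseteq\ \bigoplus_{p=1}^hM_{t_p+j}.
\]
Then $\dim V_j\le\dim cA_j$. Since $M$ is torsion-free, $V_j$ has nonzero
projection to each summand.

Fix $i<h$, and write
\[
k=j_{i+1}-j_i,\qquad W_p=M_{t_p+j_i},\qquad W_p'=M_{t_p+j_{i+1}}.
\]
These spaces have dimension $r$, and $A_k$ acts as a transitive space of
maps $W_p\to W'_p$. By Lemma~\ref{lem:invertible}, a general $u\in A_k$
is bijective from $W_p$ to $W_p'$ for every $p$. Hence
$\dim V_{j_{i+1}}\ge\dim V_{j_i}$.

Suppose that equality holds. Then $V_{j_i}A_k=V_{j_i}u$, so $V_{j_i}$ is
stable under the operators $au^{-1}$, $a\in A_k$. By transitivity, each
$W_p$ is a simple module for these operators. An isomorphism between two
of these simple modules would identify the corresponding maps
$W_p\times A_k\to W'_p$. By \eqref{eq:ends} it would then identify the
windows, so that two of the $t_p$ would agree at $i$. Thus the $W_p$ are
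pairwise non-isomorphic. A submodule of their direct sum with nonzero
projection to each summand is the whole sum, so
$\dim V_{j_i}=hr\ge h$.

We have shown that $\dim V_{j_i}$ increases strictly with $i$ until it
is at least $h$. Hence $\dim V_{j_i}\ge i$ for all $i\le h$, and
\[
\sum_{j<n}\dim cA_j\ge\frac{h^2}2\ge\frac{\delta^2n^2}{18\ell^2}.
\]
This contradicts \eqref{eq:small} and proves the claim.

Now take a maximal subset of $Z'$ in which no two elements agree at any
$i$. It is finite by the claim, and every element of $Z'$ agrees with
one of its members at some $i$. So there are a fixed $t'$ and a fixed
$i$ such that a large subset of $Z'$ agrees with $t'$ at $i$. The
translate of this subset by $j_i$ is the required $S'$.
\end{proof}

\begin{prop}\label{prop:word}
We have $A=A_\bw$ for a recurrent matrix word $\bw$ of bounded mean
size. Moreover, $M_\bw$ is torsion-free and generated in degree zero,
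and its window $M_\bw[0,D]$ is transitive.
\end{prop}

\begin{proof}
We construct large sets $S_0\supseteq S_1\supseteq\cdots$ and integers
$\ell_1<\ell_2<\cdots$ such that, for each $k\ge1$, the windows
$M[t,t+\ell_k]$ with $t\in S_k$ are isomorphic. Take $\ell_1=D$ and
obtain $S_1$ from Proposition~\ref{prop:repeat}. Given $S_k$, choose
$p_k>\ell_k$ with $S_k\cap(S_k-p_k)$ large. Apply
Proposition~\ref{prop:repeat} to this set with
$\ell_{k+1}=p_k+\ell_k$ to obtain $S_{k+1}$.

Choosing bases turns the common window at stage $k$ into a finite matrix
word $\beta_k$ of length $\ell_k$. At stage $k+1$, the restrictions of
the window to the disjoint intervals $[0,\ell_k]$ and $[p_k,\ell_{k+1}]$
are both isomorphic to the window at stage $k$. We may therefore choose
bases so that $\beta_{k+1}$ both begins and ends with $\beta_k$. The
limit $\bw$ of the words $\beta_k$ is recurrent.

Each initial window of $M_\bw$ is isomorphic to a window of $M$ that
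starts in $S_0$. So $M_\bw$ is an $A$-module with the stated properties,
and $\sum_{i<n}r_i\le4\omega n$. It is not annihilated by any $A_n$, so
it is faithful by projective simplicity.
\end{proof}

\begin{prop}\label{prop:cover}
Every finitely presented algebra that maps onto $A$ contains a free
subalgebra on two generators.
\end{prop}

\begin{proof}
Suppose that $A'$ is finitely presented and maps onto $A$. Lift the
images of its generators to $T$. Finitely many elements of $I$ suffice
to verify the relations of $A'$ and to express each $x_i$ in terms of
the lifts. So $A'$ maps onto $T/(I_{\le d})$ for some $d$. Free
subalgebras lift along surjections, and we may assume that
$A'=T/(I_{\le d})$.

Let $\beta$ be a prefix of $\bw$ of length at least $\max(d,D)$. Call a
prefix $\theta$ of $\bw$ a \emph{loop} if $|\theta|\ge|\beta|$ and
$\theta\beta$ is also a prefix. Every loop begins with $\beta$. Hence,
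in an infinite concatenation of loops, each subword of length at most
$d$ is a subword of $\bw$. Such a concatenation therefore defines an
$A'$-module.

For a finite matrix word $\theta$ and $a\in T_{|\theta|}$, write
$\theta(a)$ for the matrix by which $a$ acts from the first degree to
the last. If $\theta$ is a loop, these matrices form a transitive
subspace of $M_r(K)$.

Fix a loop $\theta_0$. The algebra of the periodic word
$\theta_0\theta_0\cdots$ has bounded Hilbert function. The algebra $A$
does not, by (R1), since it is not Goldie. So there is a homogeneous
$b\in T\setminus I$ that annihilates the module of this periodic word.

By faithfulness and recurrence, $(M_\bw)_sb\ne0$ for some
$s\ge|\beta|$. Choose occurrences of $\beta$ at positions
$s'\ge s+\deg b$ and $s''\ge s'+|\beta|$, and let $\theta_1$ be the loop
of length $s''$. A nonzero vector of degree zero generates all of
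$(M_\bw)_s$. The image under $b$ survives to degree $s'$, and from there
it generates all of $(M_\bw)_{s''}$. Thus the matrices $\theta_1(a)$ with
$a\in(TbT)_{s''}$ form a transitive space.

Let $\Theta_0$ and $\Theta_1$ be powers of $\theta_0$ and $\theta_1$
having a common length $\ell$. By Lemma~\ref{lem:invertible} there are
$u_0\in T_\ell$ and $u_1\in(TbT)_\ell$ with $\Theta_0(u_0)$ and
$\Theta_1(u_1)$ invertible. Also $\Theta_0(u_1)=0$. For
${\bf i},{\bf j}\in\{0,1\}^n$, the matrix
\[
(\Theta_{j_1}\cdots\Theta_{j_n})(u_{i_1}\cdots u_{i_n})
=\Theta_{j_1}(u_{i_1})\cdots\Theta_{j_n}(u_{i_n})
\]
is invertible when ${\bf i}={\bf j}$, and is zero unless
${\bf i}\le{\bf j}$ in every coordinate. This triangularity shows that
the $2^n$ products $u_{i_1}\cdots u_{i_n}$ are linearly independent in
$A'$. As $u_0$ and $u_1$ are homogeneous of the same degree, they
generate a free subalgebra.
\end{proof}

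\section{The Goldie case}\label{sec:goldie}

The results of this section belong to the circle of ideas in
\cite{AS95,AS00}, and are a graded counterpart of Bell's theorem that
simple Goldie algebras of quadratic growth are noetherian \cite{Be09}.
We give a direct deduction from (R3) and (R4). The final step of the
next proof is the bimodule argument of \cite[Lemma 1.7]{RRZ}.

\begin{prop}\label{prop:elliptic}
Let $B$ be a projectively simple Goldie graded algebra with graded
quotient ring $M_r(F)[t^{\pm1};\sigma]$. Here $F=K(E)$ for a smooth
projective curve $E$, the element $t$ has degree one, and
$tf=f^\sigma t$ with $f^\sigma=f\circ\sigma$. Then $E$ is elliptic,
$\sigma$ is a translation of infinite order, and $B$ is noetherian.
\end{prop}

\begin{proof}
Write $B_n=U_nt^n$, so that
$U_n=U_1U_1^\sigma\cdots U_1^{\sigma^{n-1}}\subseteq M_r(F)$. Any finite
subset of $M_r(F)$ has a common denominator in $B$, so $\dim B_n$ is
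unbounded.

\medskip\noindent\emph{Step 1. The automorphism has no finite orbit.}
Suppose that it has one. Let $\cO$ be the semilocal ring of the orbit
and $\mathfrak m$ its radical. The graded ring
\[
\bigoplus_n(\cO U_n/\mathfrak mU_n)t^n
\]
has bounded Hilbert function. By Nakayama's lemma, each $B_n$ has
nonzero image in it. This contradicts projective simplicity. An
automorphism of a smooth projective curve with no finite orbit is a
translation of infinite order on an elliptic curve.

\medskip\noindent\emph{Step 2. The ring of sections.}
Put
\[
R_n=\Big(\bigcap_{q\in E}\cO_qU_n\Big)t^n.
\]
These spaces are finite-dimensional, and $R=\bigoplus_nR_n$ is a graded
ring containing $B$. Let $a=\alpha t^d\in B$ be regular, with $d\ge1$.
We claim that every graded right $B$-submodule of $R/aR$ is finitely
generated, and that $R_n=B_n+aR_{n-d}$ for all large $n$.

Choose an affine open set $E^\circ\ne\emptyset$ and a finite set $G$ of
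$K$-algebra generators of $M_r(\cO(E^\circ))$ that contains $1$ and the
matrix units. There is a regular element $ut^m\in B$ with
$Gu\subseteq U_m$. Write $\Lambda_q=M_r(\cO_q)$. Call $q$
\emph{ordinary} if $q\in E^\circ$, $U_m\subseteq\Lambda_q$, and $u$ is a
unit of $\Lambda_q$. All but finitely many points are ordinary. If
$\sigma^n(q)$ is ordinary, then $\cO_qU_m^{\sigma^n}=\Lambda_q$.

For $n\ge d+m$ let
\[
L_{n,q}=\cO_qU_n\ \supseteq\ L'_{n,q}=\cO_q\,\alpha U_{n-d}^{\sigma^d}.
\]
When $n=d+m$ these are full lattices in $M_r(F)$, and they coincide
outside a finite set $\Sigma\subset E$. Multiplying on the right shows
that, for every $n\ge d+m$, they coincide outside $\Sigma$ and their
quotient has finite length. The spaces
\[
W_n=\bigoplus_{q\in\Sigma}L_{n,q}/L'_{n,q}
\]
form a graded right $B$-module $W$, in which $B_k$ acts on $W_n$ through
$U_k^{\sigma^n}$. The natural map $R_n\to W_n$ has kernel $aR_{n-d}$.

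By Step 1, the point $\sigma^n(q)$ is ordinary for all $q\in\Sigma$ once
$n$ is large. Then $L_{n+m,q}=L_{n,q}\Lambda_q$, and likewise for $L'$.
Hence, for large $n$, we have $W_{n+m}=W_n$, and this is a
finite-dimensional right module over
$\Lambda=\prod_{q\in\Sigma}\Lambda_q$ on which $u^{\sigma^n}$ acts
bijectively.

Let $N$ be a graded submodule of $W$. Since
$N_nu^{\sigma^n}\subseteq N_{n+m}$ and the dimensions are bounded,
equality holds for large $n$. So $N$ is finitely generated. Also
\[
N_nG^{\sigma^n}u^{\sigma^n}\subseteq N_{n+m}=N_nu^{\sigma^n},
\]
so $N_n$ is stable under $G^{\sigma^n}$. This set generates the ring of
matrices over $\cO(\sigma^{-n}E^\circ)$, and
$\Sigma\subset\sigma^{-n}E^\circ$. By the Chinese remainder theorem,
$N_n$ is a $\Lambda$-submodule of $W_n$. When $N$ is the image of $B$,
the space $N_n$ generates $W_n$ over $\prod_{q\in\Sigma}\cO_q$, and so
$N_n=W_n$. This proves the claim.

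\medskip\noindent\emph{Step 3. The algebra $B$ is noetherian.}
By Step 2, $R/B$ is a finitely generated left $K[a]$-module. So $R$ is a
finitely generated left $B$-module, and by symmetry it is also a finitely
generated right $B$-module. Clearing the denominators of the left
generators shows that $\{b\in B:Rb\subseteq B\}$ is a nonzero graded
ideal of $B$. It has finite codimension and annihilates the finitely
generated right module $R/B$. Thus $R/B$ is finite-dimensional.

It follows that $B/aB\to R/aR$ has finite-dimensional kernel, so all
graded submodules of $B/aB$ are finitely generated. This holds for every
regular homogeneous $a$. By (R3), each essential graded right ideal of
$B$ is finitely generated. Every graded right ideal is a direct summand
of an essential one, so $B$ is right noetherian. The left side is
symmetric.
\end{proof}

\begin{prop}\label{prop:goldie}
A projectively simple right Goldie graded algebra $A$ of GK dimension
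two satisfies {\rm(b)} of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By (R2) and (R3), $A$ has a two-sided graded quotient ring
$Q=M_r(\Delta)$, with homogeneous matrix units $e_{ij}$. Here
$\Delta=eQe$ is a graded division ring and $e=e_{11}$.

Let $x\in\Delta$ be homogeneous. The right ideal $A\cap eQ$ and the left
ideal $\{l\in A\cap Qe:lx\in A\}$ are nonzero. Since $A$ is prime, their
product contains a nonzero homogeneous element $y$. Then $y$ and $yx$
both lie in $A\cap\Delta$.

Apply this to the entries of the generators of $A$. We obtain a finitely
generated connected graded domain $S\subseteq Ke+(A\cap\Delta)$, of GK
dimension at most two, whose graded quotient ring $\Delta'$ contains all
these entries. Then $A\subseteq M_r(\Delta')$, which forces
$\Delta'=\Delta$. If $S$ had GK dimension at most one, then $\Delta_0$
would be finite-dimensional and $\dim A_n$ would be bounded. So (R1) and
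(R4) give $\Delta=K(E)[t^{\pm1};\sigma]$. Let $s=\deg t\ge1$.

Write $\deg e_{ij}=d_j-d_i$. For $k\in\mathbb Z/s$, let $\varepsilon_k$
be the sum of the $e_{ii}$ with $d_i\equiv k$. Then
$\varepsilon_kQ_n=Q_n\varepsilon_{k+n}$, so the $\varepsilon_k$ are
central in the Veronese ring $Q^{(s)}=\bigoplus_nQ_{sn}$. When
$\varepsilon_k\ne0$, the algebra $B_k=A^{(s)}\varepsilon_k$ is generated
in degree one after regrading. Its graded quotient ring is
$Q^{(s)}\varepsilon_k\cong M_{r_k}(K(E))[t^{\pm1};\sigma]$ for some
$r_k$.

We check that $B_k$ is projectively simple. Let $J$ be a nonzero graded
ideal of $B_k$. Choose a regular homogeneous $c\in A^{(s)}$ with
$\varepsilon_kc\in A$. Multiplying by $\varepsilon_kc$ shows that
$J\cap A\ne0$, so $A(J\cap A)A$ contains $A_n$ for all large $n$. The
space $\varepsilon_kA_iJA_j\varepsilon_k$ vanishes unless $s$ divides
both $i$ and $j$, in which case it lies in $J$. Hence $J$ has finite
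codimension.

Proposition~\ref{prop:elliptic} now identifies $E$ and $\sigma$, and
shows that each $B_k$ is noetherian. So is their subdirect product
$A^{(s)}$. Finally, $A$ is a finite module over $A^{(s)}$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
If $A$ has GK dimension one, then (R1) shows that $A$ is noetherian and
finite over its centre. Its centre is then a connected graded domain of
dimension one, so $\dim A_n$ is bounded and (a) holds. Otherwise $A$ has
GK dimension two. If it is right Goldie, Proposition~\ref{prop:goldie}
gives (b). If it is not, Propositions~\ref{prop:word} and
\ref{prop:cover} give (c).

Cases (a) and (b) exclude each other, since $\dim A_n$ is unbounded in
case (b). A noetherian graded algebra is finitely presented, because
$\operatorname{Tor}_2^A(K,K)$ is finite-dimensional. An algebra of
polynomial growth has no free subalgebra on two generators. So conditions
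(i)--(iv) of the corollary all hold in cases (a) and (b). In case (c),
condition (ii) fails. Thus (c) excludes the other two cases, and each of
(i)--(iv) fails there, since each implies (ii) by the argument above.

For the last assertion of the corollary, pass to a projectively simple
quotient, which satisfies (ii).
\end{proof}

\section{Sharpness of the quadratic-growth hypothesis}\label{sec:sharp}

We now show that neither the growth hypothesis nor the conclusion of
Theorem~\ref{thm:main}(c) can be relaxed in the obvious way. Our
construction is a hierarchical one, of the kind used in symbolic
dynamics and in \cite{LS,SY}. The new feature is a sum of two products,
inserted at each level, which forces every module to become wide.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a projectively simple graded algebra of at most
quadratic growth over which every infinite-dimensional finitely
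generated graded module has unbounded Hilbert function. In particular,
it has no point modules and no fat point modules.
\item[(ii)] For every nondecreasing unbounded
$f:\mathbb N\to\mathbb R_{>0}$ there is a projectively simple graded
algebra with $\dim A_n=O(nf(n))$ over which no infinite-dimensional
finitely generated module has linear growth.
\end{enumerate}
\end{theorem}

Let $T=K\langle x,y\rangle$, and identify $T_n$ with its dual by means of
the basis of words. Choose integers $N_k\ge1$, and put $m_k=2N_k+6$ and
$n_k=m_0\cdots m_{k-1}$. Starting from $X_0=x$ and $Y_0=y$, define
\[
G_k=X_k^{N_k}(X_kY_k+Y_kX_k)X_k^{N_k}Y_kY_kX_k,\qquad
X_{k+1}=G_kX_k,\qquad Y_{k+1}=G_kY_k.
\]
Then $X_k=H_kx$ and $Y_k=H_ky$, where $H_k=G_{k-1}\cdots G_0$ has degree
$n_k-1$.

A \emph{segment} of $X_k$ is a functional
$a\mapsto\langle X_k,uau'\rangle$ on some $T_n$, where $u$ and $u'$ are
words. The homogeneous elements killed by all segments of all the $X_k$
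span an ideal. Let $B$ be the quotient of $T$ by this ideal. It is
infinite-dimensional, and $B_n^*$ is spanned by the segments of length
$n$.

For $0\le p<n_k$, let $r_k(p)$ be the rank of $H_k$ as a tensor in
$T_p\otimes T_{n_k-1-p}$. This is also the rank of $X_k$ and of $Y_k$ at
the cut $p$. Since
\[
X_kY_k+Y_kX_k=H_k(xH_ky+yH_kx),
\]
we have $r_{k+1}(jn_k+p)=r_k(p)$ for $0\le j<m_k$, except that the value
is $2r_k(p)$ when $j=N_k+1$. Consequently $\max_pr_k(p)=2^k$, and
\[
\rho_k:=\frac1{n_k}\sum_pr_k(p)=\prod_{j<k}\Big(1+\frac1{m_j}\Big),
\qquad
\tau_k:=\frac1{n_k}\sum_pr_k(p)^2=\prod_{j<k}\Big(1+\frac3{m_j}\Big).
\]

For $j>k$, the element $X_j$ is a sum of products of $X_k$ and $Y_k$.
These products are indexed by words in two symbols $X,Y$, and each such
word is a concatenation of the four blocks
\begin{equation}\label{eq:blocks}
X^{N_k}\,\{XY,YX\}\,X^{N_k}\,YYX\,\{X,Y\}.
\end{equation}

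\begin{lemma}\label{lem:upper}
If $n_k\le n<n_{k+1}$, then $\dim B_n\le384\,n\tau_k$.
\end{lemma}

\begin{proof}
We first count the subwords of length $\ell\le m_k+1$ in concatenations
of the blocks \eqref{eq:blocks}. If $\ell\le N_k$, a subword meets at
most one of the short zones lying between the runs $X^{N_k}$, and there
are at most $4\ell+9$ possibilities. If $\ell>N_k$, it meets at most two
blocks, and there are at most $16m_k$ possibilities. In both cases the
number is at most $128\ell$.

Now consider the segments of length $n$ that start at a position
congruent to $p$ modulo $n_k$. Each meets $\ell\le\min(m_k+1,3n/n_k)$
consecutive factors $X_k$ or $Y_k$, and ends at the position
$p'\equiv p+n$. For a fixed choice of these factors, the segments span a
space of dimension at most $r_k(p)r_k(p')$. By the Cauchy--Schwarz
inequality, $\sum_pr_k(p)r_k(p')\le n_k\tau_k$. The bound follows.
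\end{proof}

\begin{lemma}\label{lem:lower}
Let $M$ be an infinite-dimensional graded $B$-module generated by an
element $\xi$ of degree zero. Then, for all $k$ and $n$,
\[
\sup_i\dim M_i\ge2^k,\qquad \sum_{i<n}\dim M_i\ge(n-4n_k)\rho_k.
\]
\end{lemma}

\begin{proof}
We claim that a word of length at least $2n_k$ that occurs inside
monomials of the $X_j$ always occurs at the same position modulo $n_k$.
This is trivial for $k=0$. Assume it for $k$, and consider a word of
length at least $2n_{k+1}$. We can locate in it the last letters of
$m_k+1$ consecutive factors of level $k$. These letters tell us whether
each factor is $X_k$ or $Y_k$. The pattern $YY$ occurs exactly once in
each block \eqref{eq:blocks}, at a fixed place, and never across two
blocks. So it determines the position modulo $n_{k+1}$, and the claim
follows.

We may assume that $n\ge4n_k$. Choose a nonzero functional $\eta$ on
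$M_n$. Then $\phi(a)=\eta(\xi a)$ is a nonzero linear combination of
segments of length $n$. Choose a word $u$ of length $2n_k$ such that
$\psi(a)=\phi(ua)$ is nonzero. By the claim, all the segments that
contribute to $\psi$ start at the same position modulo $n_k$. Thus there
is a $q$, with $2n_k\le q<3n_k$, such that $H_k$ is a tensor factor of
$\psi$ at each of the positions $q,q+n_k,q+2n_k,\ldots$ where it fits.
Here positions are measured from the start of $u$.

The rank of $\psi$ at position $i$ is at most $\dim M_i$. Therefore
\[
\dim M_{q+jn_k+p}\ge r_k(p)\qquad\text{whenever }q+(j+1)n_k\le n.
\]
Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and Theorem~\ref{thm:points}(ii)]
Let $A$ be a projectively simple quotient of $B$. Lemma~\ref{lem:upper}
bounds $\dim A_n$, and Lemma~\ref{lem:lower} applies to $A$-modules. An
infinite-dimensional finitely generated module has an
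infinite-dimensional cyclic submodule $A/J$, which can be taken graded if
the module is graded. In general, $A/J$ has the same growth as the graded
module obtained by replacing $J$ with its right ideal of top components.
So it is enough to consider the modules in Lemma~\ref{lem:lower}.

For Theorem~\ref{thm:sharp}(i), choose the $m_k$ with
$\sum1/m_k<\infty$. Then $\tau_k$ is bounded.

For Theorem~\ref{thm:sharp}(ii), choose even integers $e_j\ge8$ with
$f(e_j)\ge\exp(3j)$ for $j\ge1$. Let the sequence $(m_k)$ consist of
$e_1$ copies of $e_1$, then $e_2$ copies of $e_2$, and so on. If
$m_{k-1}$ lies in the $j$-th run, then
$\tau_k\le\exp(3j)\le f(n_k)$. On the other hand $\sum1/m_k=\infty$, so
$\rho_k\to\infty$.

For Theorem~\ref{thm:points}(ii), take $m_k=m$ for all $k$. Then $A$ has
GK dimension at most $2+\log_m(1+3/m)$, which is less than $2+\epsilon$
when $m$ is large. Taking $n=5n_k$ in Lemma~\ref{lem:lower} shows that
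every infinite-dimensional finitely generated module has GK dimension at
least $1+\log_m(1+1/m)>1$.
\end{proof}

\section{Questions}\label{sec:questions}

Projective simplicity enters Proposition~\ref{prop:repeat} through the
fact that every nonzero element acts on $M$ with bounded gaps. Over a
general prime algebra, the module of least mean width may be annihilated
by a nonzero ideal. We have not been able to remove this obstacle.

\begin{question}
Is every finitely presented prime graded algebra of at most quadratic
growth Goldie?
\end{question}

The grading cannot be dropped here, as $K\langle x,y\rangle/(xy-1)$
shows. A positive answer would make the Artin--Stafford description of
quotient rings available for all finitely presented prime curves.

Theorem~\ref{thm:main}(c) does not say which matrix words occur. For
ordinary words, the conditions are uniform recurrence, aperiodicity, and
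linear complexity.

\begin{question}
Is there a combinatorial description of the recurrent matrix words $\bw$
for which $A_\bw$ is projectively simple and has quadratic growth?
\end{question}

Finally, our answer to the question of Reichstein, Rogalski, and Zhang
imposes no chain condition, and we do not know whether one can be added.

\begin{question}
Does every noetherian projectively simple graded algebra have a finitely
generated module of GK dimension one?
\end{question}

\section*{AI Declaration}
The arguments and the text of this paper were produced by an AI system.

\end{document}
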